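\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\title[Heavy-tailed Markov matrices: a short proof]%
{Spectrum of heavy-tailed random Markov matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\si}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
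\newcommand{\Span}{\operatorname{span}}
\newcommand{\weak}{\rightsquigarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
  Normalize the rows of a square array of i.i.d.\ non-negative weights with
  tail index $\al\in(0,1)$ so as to obtain a Markov matrix. Bordenave, Caputo,
  Chafa\"\i\ and Piras proved that its empirical singular value distribution
  converges almost surely and that, when the weights have a bounded density,
  its empirical eigenvalue distribution converges almost surely to a
  non-degenerate isotropic law. We give a short self-contained proof of both
  theorems. The singular values are handled by the method of moments, with no
  limiting operator. For the eigenvalues, we expand the regularized
  determinant in principal minors and take a fractional moment. The resulting
  inequality replaces the separate estimates on the smallest and on the
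  intermediate singular values, and gives almost sure convergence directly.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Let $X_{i,j}$, $i,j\in[n]:=\{1,\dots,n\}$, be independent copies of a
non-negative random variable $\bx$, viewed as weights on the edges of the
complete oriented graph. The random walk on this weighted graph has transition
matrix
\begin{equation}\label{eq:M}
  M_{i,j}:=\frac{X_{i,j}}{\rho_i},\qquad \rho_i:=\sum_{j=1}^nX_{i,j},
\end{equation}
where row $i$ is taken to be the $i$-th basis vector $e_i$ when $\rho_i=0$.
The rows of $M$ are independent, and its law is invariant under simultaneous
permutations of rows and columns. Its eigenvalues $\la_1,\dots,\la_n$ lie in
$\dD:=\{w\in\dC:|w|\leq1\}$. For $z\in\dC$, let $s_{1,z},\dots,s_{n,z}$ be the
singular values of $M-z$, and put
\[
  \mu_M:=\frac1n\sum_{k=1}^n\delta_{\la_k},\qquad
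  \nu_{M,z}:=\frac1n\sum_{k=1}^n\delta_{s_{k,z}}.
\]

For weights with finite variance and a bounded density, the spectrum obeys the
circular law after magnification by a multiple of $\sqrt n$ \cite{BCCm}.
Symmetric heavy-tailed weights are treated in \cite{BCCr}, and unnormalized
heavy-tailed matrices in \cite{BCCh}. The matrix \eqref{eq:M} with weights of
infinite mean was studied by Bordenave, Caputo, Chafa\"\i\ and Piras
\cite{BCCP}, under the following hypotheses, in which $\al\in(0,1)$.
\begin{enumerate}
\item[(H1)] $t^\al\,\dP(\bx\geq t)\to c\in(0,\infty)$ as $t\to\infty$.
\item[(H2)] The law of $\bx$ has a bounded density.
\end{enumerate}
The purpose of this note is to give a short proof of their two theorems. We
write $\weak$ for weak convergence as $n\to\infty$. Almost sure statements
hold for any coupling of the matrices of different sizes.

\begin{theorem}[Singular values]\label{th:sv}
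  Assume {\rm(H1)} and let $z\in\dC$. Almost surely
  $\nu_{M,z}\weak\nu_{\al,z}$, where $\nu_{\al,z}$ is a probability measure on
  $[0,\infty)$ determined by $\al$ and $|z|$. Its support is unbounded, and
  for every $\la>0$,
  \begin{equation}\label{eq:gauss}
    \int\e^{\la s^2}\,\nu_{\al,z}(\dd s)
    \leq\exp\big(2\la|z|^2+\e^{2\la}-1\big).
  \end{equation}
  In particular, all its exponential moments are finite.
\end{theorem}

This is \cite[Th.~1.1]{BCCP}, with the sharper tail bound \eqref{eq:gauss}.
The original proof constructs a Poisson weighted tree with two alternating
types of vertices, proves that its adjacency operator is self-adjoint, and
shows that the Hermitization of $M-z$ converges locally to that operator. We
use instead the fact that the entries of $M$ lie in $[0,1]$, so that the method
of moments applies without truncation, however heavy the tail of $\bx$. The
moments of a row are given by one Gamma integral, and a comparison of $M^\top M$
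with the diagonal matrix of column sums gives \eqref{eq:gauss}. The reduction
of traces to trees is standard for heavy-tailed models \cite{Zak,BGCD}. The
closest use of it is by Heiny and Yao \cite{HY}, for sample correlation
matrices.

\begin{theorem}[Eigenvalues]\label{th:ev}
  Assume {\rm(H1)} and {\rm(H2)}. Almost surely $\mu_M\weak\mu_\al$, where
  $\mu_\al$ is an isotropic probability measure on $\dD$ determined by $\al$.
  Moreover,
  \begin{equation}\label{eq:nondeg}
    \mu_\al(\{0\})=0\qquad\text{and}\qquad\int|w|^2\,\mu_\al(\dd w)\leq1-\al,
  \end{equation}
  so that $\mu_\al$ is carried neither by the origin nor by the unit circle.
\end{theorem}

This is \cite[Th.~1.2]{BCCP}, with the non-degeneracy in quantitative form. As
there, we use Girko's Hermitization \cite{Girko,BC}, whose difficulty is the
singularity of the logarithm at zero. In \cite{BCCP} this is overcome in three
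steps. The smallest singular value is bounded below by a power of $n$. The
intermediate ones are controlled through interlacing and two distance estimates
adapted from \cite{BCCh}. A concentration argument then upgrades convergence in
probability to almost sure convergence. We know of no other proof. The recent
work of Heiny and Louvaris \cite{HL}, on rows normalized in $\ell^2$, also
proceeds through a limiting tree, a polynomial invertibility bound and an
estimate of intermediate singular values, the last one using fractional inverse
moments of distances.

We replace the three steps by one inequality: for $z\neq1$,
$G=(M-z)(M-z)^*$ and every $\eta>0$,
\[
  \dE\bigg[\Big(\frac{\det(G+\eta^2)}{\det G}\Big)^{\al/8}\bigg]
  \leq\exp\big(Cn\eta^{\al/8}\big).
\]
The ratio is a sum over sets of rows. Each term is a product of inverse
distances from a row to the span of other rows, and these can be integrated out
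one at a time. No individual singular value is estimated, and there are no
exceptional events.

The ingredients of this argument have precedents. The term of order $\eta^2$ in
the expansion is the negative second moment identity of Tao and Vu
\cite[Lem.~A.4]{TV}. Distances to subspaces are used to control several small
singular values at once in \cite{Nguyen,SSS}. Expansions in minors have
recently been applied to regularized determinants in \cite{CFG} and to band
matrices in \cite{Han}. Taking a small power of a sum term by term is the
fractional moment device of Aizenman and Molchanov \cite{AM}. Our small ball
estimate adapts to heavy tails the Fourier--H\"older argument of Ball
\cite{Ball} and of Rudelson and Vershynin \cite{RV}. For independent centered
entries of finite variance, Han and Song \cite{HS} avoid small singular values
in a different way, by comparing the determinant with its second moment.

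\begin{remark}[Description of the limits]
  The proof identifies $\nu_{\al,z}$ by its moments, which are finite sums over
  trees, and $\mu_\al$ by its logarithmic potential. We neither use nor reprove
  the further description of $\nu_{\al,z}$ by an infinite tree and by
  distributional equations, given in \cite[Sec.~3]{BCCP}.
\end{remark}

Section \ref{se:mom} computes the limiting mixed moments of $M$ and $M^\top$.
Theorem \ref{th:sv} is proved in Section \ref{se:sv}, and Theorem \ref{th:ev}
in Section \ref{se:ev}. Only textbook results are used without proof; for the
matrix inequalities see \cite{HJ}. Positive constants $C,\kappa$ may change
from line to line. They may depend on the law of $\bx$, on $z$ and on the order
of a moment, but on nothing else.

\section{Convergence of mixed moments}\label{se:mom}

Only (H1) is assumed in this section and the next.

\subsection{Moments of a row}

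Let $f$ be $C^1$ on $[0,\infty)$, with $f(0)=0$ and
$\int_0^\infty|f'(u)|u^{-\al}\dd u<\infty$. By (H1),
$\dP(\bx\geq y)\leq Cy^{-\al}$ for all $y>0$. Hence
\[
  t^{-\al}\,\dE f(t\bx)=\int_0^\infty f'(u)\,t^{-\al}\,\dP(\bx\geq u/t)\,\dd u
\]
is bounded in $t>0$ and tends to $c\int_0^\infty f'(u)u^{-\al}\dd u$ as
$t\to0$. Put $L(t):=\dE\,\e^{-t\bx}$ and $L_k(t):=\dE[(t\bx)^k\e^{-t\bx}]$ for
integers $k\geq1$. The choices $f(u)=1-\e^{-u}$ and $f(u)=u^k\e^{-u}$ give
\begin{equation}\label{eq:laplace}
  \frac{1-L(t)}{t^\al}\to c\,\G(1-\al),\qquad
  \frac{L_k(t)}{t^\al}\to c\,\al\,\G(k-\al)\qquad(t\to0),
\end{equation}
and both ratios are bounded on $(0,\infty)$.

\begin{lemma}[Row moments]\label{le:row}
  Fix positive integers $k_1,\dots,k_r$ with sum $k$. Uniformly in $i$ and in
  distinct $j_1,\dots,j_r$,
  \[
    n^r\,\dE\big[M_{i,j_1}^{k_1}\cdots M_{i,j_r}^{k_r}\big]\to
    p(k_1,\dots,k_r):=\frac{\al^{r-1}\G(r)}{\G(k)}
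    \prod_{a=1}^r\frac{\G(k_a-\al)}{\G(1-\al)}.
  \]
\end{lemma}

The limit is the partition probability function of the Poisson--Dirichlet law
\cite{Pitman}. The computation is classical, see \cite{AT}, and we include it.

\begin{proof}
  The event $\rho_i=0$ has exponentially small probability and can be ignored.
  From $\rho^{-k}=\G(k)^{-1}\int_0^\infty t^{k-1}\e^{-t\rho}\dd t$ and
  independence,
  \begin{equation}\label{eq:gamma}
    \dE\big[M_{i,j_1}^{k_1}\cdots M_{i,j_r}^{k_r}\,\mathbf 1_{\rho_i>0}\big]
    =\frac1{\G(k)}\int_0^\infty L_{k_1}(t)\cdots L_{k_r}(t)\,L(t)^{n-r}\,
    \frac{\dd t}t.
  \end{equation}
  For $n=r$ the left side is at most $1$. So for general $n$ the range $t>1$
  contributes at most $L(1)^{n-r}$, which is exponentially small. On $(0,1]$
  substitute $t=(u/n)^{1/\al}$. There $L(t)\leq\e^{-\kappa t^\al}$ by
  \eqref{eq:laplace}, so for $n\geq2r$ the new integrand, multiplied by $n^r$,
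  is at most $Cu^{r-1}\e^{-\kappa u/2}$. By \eqref{eq:laplace} and dominated
  convergence, $n^r$ times \eqref{eq:gamma} tends to
  \[
    \frac1{\G(k)}\int_0^\infty\prod_{a=1}^r\big(c\,\al\,\G(k_a-\al)\,u\big)\,
    \e^{-c\,\G(1-\al)u}\,\frac{\dd u}{\al u}=p(k_1,\dots,k_r).\qedhere
  \]
\end{proof}

\subsection{Traces of words}

\begin{lemma}[Mixed moments]\label{le:word}
  Let $W=W_1\cdots W_\ell$ be a fixed word in the letters $M$ and $M^\top$.
  Then $\frac1n\dE\tr W$ has a limit, which depends only on the word and on
  $\al$. The limit is zero unless the two letters occur equally often.
\end{lemma}

\begin{proof}
  Write $\tr W=\sum\prod_{a=1}^\ell(W_a)_{i_a,i_{a+1}}$, summing over
  $i_1,\dots,i_\ell\in[n]$, with $i_{\ell+1}=i_1$. Group the terms by their
  pattern, that is, by the partition of $[\ell]$ recording which indices
  coincide. A pattern defines a connected oriented graph on the distinct
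  indices: step $a$ uses the edge $(i_a,i_{a+1})$ if $W_a=M$, and the edge
  $(i_{a+1},i_a)$ if $W_a=M^\top$. Let $v$ be the number of vertices and $h$
  the number of distinct oriented edges, loops included.

  The pattern has $(1+o(1))n^v$ terms. By independence of the rows and Lemma
  \ref{le:row}, it contributes
  \[
    (1+o(1))\,n^{v-1-h}\prod_{x}p(\mathbf k_x)
  \]
  to $\frac1n\dE\tr W$. Here $x$ runs over the vertices with an outgoing edge,
  and $\mathbf k_x$ lists the numbers of times these edges are used. By
  connectedness $h\geq v-1$, with equality exactly when the graph is a tree
  with one orientation on each edge. The limit is therefore the sum of
  $\prod_xp(\mathbf k_x)$ over the tree patterns. A closed walk on a tree
  crosses each edge equally often in both directions. The crossings along the
  orientation are the letters $M$, and the others are the letters $M^\top$. So
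  a tree pattern exists only if the two letters occur equally often.
\end{proof}

\section{Convergence of singular values}\label{se:sv}

\subsection{Comparison with the column sums}

\begin{lemma}[Exponential moments]\label{le:exp}
  For all $n\geq1$, $z\in\dC$ and $\la>0$,
  \[
    \dE\int\e^{\la s^2}\,\nu_{M,z}(\dd s)
    \leq\exp\big(2\la|z|^2+\e^{2\la}-1\big).
  \]
\end{lemma}

\begin{proof}
  Let $\si_j:=\sum_iM_{i,j}$. These sums add up to $n$, so $\dE\si_j=1$ by
  symmetry. Each row of $M$ is a probability vector, so Jensen's inequality
  gives $\|My\|^2\leq\sum_j\si_j|y_j|^2$ for $y\in\dC^n$. Hence
  \[
    (M-z)^*(M-z)\leq\operatorname{diag}\big(2\si_j+2|z|^2\big)_{j\in[n]}
  \]
  as quadratic forms. By the min-max principle the ordered eigenvalues satisfy
  the same inequality, and so
  $\int\e^{\la s^2}\dd\nu_{M,z}\leq\frac1n\sum_j\e^{2\la(\si_j+|z|^2)}$. The
  entries of a column are independent and lie in $[0,1]$. By convexity,
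  \[
    \dE\,\e^{2\la\si_j}\leq\prod_{i=1}^n\big(1+(\e^{2\la}-1)\dE M_{i,j}\big)
    \leq\exp(\e^{2\la}-1).\qedhere
  \]
\end{proof}

\subsection{Proof of Theorem \ref{th:sv}}

Let $H:=(M-z)^*(M-z)$ and expand $H^k$ in words. A word with $a$ letters $M$
and $b$ letters $M^\top$ carries the factor $(-z)^{k-a}(-\bar z)^{k-b}$. By
Lemma \ref{le:word} only $a=b$ survives in the limit, so
\[
  m_k:=\lim_{n\to\infty}\frac1n\dE\tr H^k
  =\lim_{n\to\infty}\dE\int s^{2k}\,\nu_{M,z}(\dd s)
\]
exists and depends only on $k$, $\al$ and $|z|$. By Lemma \ref{le:exp} the
measures $\dE\nu_{M,z}$ are tight, and every limit point satisfies
\eqref{eq:gauss} and has even moments $m_k$. Its image under $s\mapsto s^2$ has
exponential moments, and is thus determined by the $m_k$. Hence
$\dE\nu_{M,z}$ converges weakly to a law $\nu_{\al,z}$ that satisfies
\eqref{eq:gauss} and depends only on $\al$ and $|z|$.

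Almost sure convergence follows by a standard argument
\cite[Lem.~C.2]{BCCh}. The matrix $H$ is a sum of $n$ non-negative matrices of
rank at most one, one for each row. By interlacing,
$F(t):=\nu_{M,z}([0,t])$ changes by at most $1/n$ when one row is replaced. The
bounded differences inequality \cite{McD} states that a function $F$ of $n$
independent variables with this property satisfies
$\dP(|F-\dE F|>\varepsilon)\leq2\e^{-2n\varepsilon^2}$. Applying the
Borel--Cantelli lemma at a countable dense set of continuity points $t$ of
$\nu_{\al,z}$, we get $\nu_{M,z}\weak\nu_{\al,z}$ almost surely.

It remains to consider the support. By symmetry and Jensen's inequality,
$\frac1n\dE\tr H^{2k}=\dE(H^{2k})_{1,1}\geq\dE(H_{1,1})^{2k}$, and
$H_{1,1}\geq\sum_{i\geq2}M_{i,1}^2$. Expand the $2k$-th power of this sum and
keep the terms in which $k$ indices occur twice each. This gives
\[
  m_{2k}\geq\lim_{n\to\infty}\binom{n-1}{k}\frac{(2k)!}{2^k}
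  \big(\dE M_{2,1}^4\big)^k=\frac{(2k)!}{2^kk!}\,p(4)^k.
\]
Thus $m_{2k}^{1/k}\to\infty$, and the support of $\nu_{\al,z}$ is unbounded.
\qed

\section{Convergence of eigenvalues}\label{se:ev}

From now on we assume (H1) and (H2), and we set $\te:=\al/4$. Theorem
\ref{th:ev} rests on the following estimate.

\begin{lemma}[Cost of regularization]\label{le:det}
  Let $z\neq1$ and $G:=(M-z)(M-z)^*$. Then $\det G>0$ almost surely, and for
  all $n\geq1$ and $\eta>0$,
  \begin{equation}\label{eq:det}
    \dE\bigg[\Big(\frac{\det(G+\eta^2)}{\det G}\Big)^{\te/2}\bigg]
    \leq\exp\big(Cn\eta^{\te/2}\big).
  \end{equation}
\end{lemma}

We first deduce the theorem, and prove the lemma in Sections \ref{se:minors}
and \ref{se:dist}.

\begin{proof}[Proof of Theorem \ref{th:ev}]
  Define
  \begin{align*}
    U_n(z)&:=\frac1{2n}\log\det G=\int\log|w-z|\,\mu_M(\dd w),\\
    U_n^\eta(z)&:=\frac1{2n}\log\det(G+\eta^2)
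    =\frac12\int\log(s^2+\eta^2)\,\nu_{M,z}(\dd s).
  \end{align*}
  Fix $z\neq1$ and $\eta>0$. The rows of $M-z$ have norm at most $1+|z|$, so
  $\int s^2\dd\nu_{M,z}\leq(1+|z|)^2$. With Theorem \ref{th:sv}, this shows
  that almost surely, and in expectation,
  \[
    U_n^\eta(z)\to U^\eta(z):=\frac12\int\log(s^2+\eta^2)\,\nu_{\al,z}(\dd s).
  \]
  The left side of \eqref{eq:det} is $\dE\exp(\te n(U_n^\eta(z)-U_n(z)))$. By
  Markov's inequality, with $C$ as in \eqref{eq:det} and $C':=2C/\te$,
  \[
    \dP\big(U_n^\eta(z)-U_n(z)>C'\eta^{\te/2}\big)
    \leq\exp\big(-Cn\eta^{\te/2}\big).
  \]
  Since $U_n\leq U_n^\eta$, the Borel--Cantelli lemma gives, almost surely,
  \[
    U^\eta(z)-C'\eta^{\te/2}\leq\liminf_nU_n(z)\leq\limsup_nU_n(z)\leq U^\eta(z).
  \]
  Let $\eta\downarrow0$ along a sequence. Then $U^\eta(z)$ decreases to
  $U(z):=\int\log s\,\nu_{\al,z}(\dd s)$, and we obtain
  \begin{equation}\label{eq:pot}
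    U_n(z)\to U(z)>-\infty\quad\text{almost surely, for each }z\neq1.
  \end{equation}

  The function $U$ depends only on $\al$ and $|z|$. It is Borel, as an iterated
  limit of the continuous functions $\dE U_n^\eta$. By Fubini's theorem, almost
  surely $U_n\to U$ Lebesgue almost everywhere. Since $\mu_M$ is a probability
  measure on $\dD$ and $\log|\cdot|$ is locally square integrable, the $U_n$
  are bounded in $L^2(K)$ for each compact $K\subset\dC$. So almost surely
  $U_n\to U$ in $L^1_{\rm loc}(\dC)$, and
  \[
    \mu_M=\frac1{2\pi}\Delta U_n\to\frac1{2\pi}\Delta U=:\mu_\al
  \]
  in the sense of distributions. As $\dD$ is compact, $\mu_\al$ is a
  probability measure on $\dD$ and the convergence is weak convergence. The
  limit is isotropic because $U$ is radial.

  We turn to \eqref{eq:nondeg}. For $0<\varepsilon<1$, by \eqref{eq:pot} at
  $z=0$,
  \[
    \mu_\al(\{0\})\log\varepsilon
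    \geq\int\log(|w|\vee\varepsilon)\,\mu_\al(\dd w)
    \geq\lim_nU_n(0)=U(0)>-\infty.
  \]
  Letting $\varepsilon\to0$ gives $\mu_\al(\{0\})=0$. Finally, Schur's
  inequality $\sum_k|\la_k|^2\leq\sum_{i,j}M_{i,j}^2$ and Lemma \ref{le:row}
  yield
  \[
    \int|w|^2\dd\mu_\al=\lim_n\dE\int|w|^2\dd\mu_M
    \leq\lim_n\frac1n\sum_{i,j}\dE M_{i,j}^2=p(2)=1-\al.\qedhere
  \]
\end{proof}

\subsection{Expansion in principal minors}\label{se:minors}

Let $R_1,\dots,R_n\in\dC^n$ be the rows of $M-z$. Apart from their
independence, the only property we need is the following one, proved in Section
\ref{se:dist}.

\begin{lemma}[Distance to a subspace]\label{le:dist}
  Let $z\neq1$. For all $i,m\in[n]$ and every deterministic subspace
  $V\subset\dC^n$ of codimension $m$,
  \[
    \dE\big[\dist(R_i,V)^{-\te}\big]\leq C\,\frac nm.
  \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:det}]
  By Lemma \ref{le:dist}, almost surely no row lies in the span of the others.
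  Hence $\det G>0$. Write $G_J$ for the principal submatrix indexed by
  $J\subset[n]$, with $\det G_\varnothing=1$. Then
  \begin{equation}\label{eq:minors}
    \frac{\det(G+\eta^2)}{\det G}
    =\sum_{I\subset[n]}\eta^{2|I|}\,\frac{\det G_{I^c}}{\det G}.
  \end{equation}
  Fix $I=\{i_1,\dots,i_k\}$, and for $1\leq m\leq k$ let
  \[
    d_m:=\dist\big(R_{i_m},\,\Span\{R_j:j\notin\{i_1,\dots,i_m\}\}\big).
  \]
  The span has codimension $m$. Since $G$ is the Gram matrix of the rows, the
  base times height formula gives $\det G=d_1^2\cdots d_k^2\,\det G_{I^c}$.
  The distance $d_m$ does not involve $R_{i_1},\dots,R_{i_{m-1}}$. We may
  therefore integrate over $R_{i_1}$, then over $R_{i_2}$, and so on, using
  Lemma \ref{le:dist} each time:
  \[
    \dE\bigg[\Big(\frac{\det G_{I^c}}{\det G}\Big)^{\te/2}\bigg]
    =\dE\big[d_1^{-\te}\cdots d_k^{-\te}\big]\leq\frac{(Cn)^k}{k!}.
  \]
  Now raise \eqref{eq:minors} to the power $\te/2$, and use the subadditivity
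  of $x\mapsto x^{\te/2}$. The left side of \eqref{eq:det} is at most
  \[
    \sum_{k=0}^n\binom nk\eta^{\te k}\frac{(Cn)^k}{k!}
    \leq\sum_{k\geq0}\bigg(\frac{(\sqrt C\,n\eta^{\te/2})^k}{k!}\bigg)^2
    \leq\exp\big(2\sqrt C\,n\eta^{\te/2}\big).\qedhere
  \]
\end{proof}

\subsection{Distance of a row to a subspace}\label{se:dist}

Let $X_1,\dots,X_n$ be independent copies of $\bx$. The next lemma says that a
projection of rank $m$ of this vector is unlikely to be much shorter than
$m^{1/\al}$, the typical size of the largest of $m$ weights.

\begin{lemma}[Small balls]\label{le:ball}
  Let $u_1,\dots,u_n\in\dR^d$ satisfy $\|u_j\|\leq1$ and
  $\si:=\sum_j\|u_j\|^2\geq2$. Then $Y:=\sum_jX_ju_j$ satisfies
  \[
    \dP(\|Y\|\leq r)\leq C\,r\,\si^{-1/\al}\qquad\text{for all }r>0.
  \]
\end{lemma}

\begin{proof}
  Let $\varphi$ be the characteristic function of $\bx$. We first check that
  \begin{equation}\label{eq:phi}
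    \int_\dR|\varphi(t)|^q\,\dd t\leq Cq^{-1/\al}\qquad\text{for all }q\geq2.
  \end{equation}
  For small $t>0$, the event $\{2\leq tX_1<3,\ tX_2\leq1\}$ has probability at
  least $\kappa t^\al$ by (H1), and on it $t(X_1-X_2)\in[1,3]$. Hence there is
  $t_0>0$ such that
  \[
    1-|\varphi(t)|^2=\dE\big[1-\cos(t(X_1-X_2))\big]\geq\kappa|t|^\al
    \qquad\text{for }|t|\leq t_0.
  \]
  Since $\bx$ has a density, $\beta:=\sup_{|t|\geq t_0}|\varphi(t)|<1$. Since
  the density is bounded, $\varphi\in L^2(\dR)$ by Plancherel's theorem. So the
  integral in \eqref{eq:phi} is at most
  $\int_\dR\e^{-q\kappa|t|^\al/2}\dd t+\beta^{q-2}\|\varphi\|_2^2
  \leq Cq^{-1/\al}$.

  We may assume that no $u_j$ is zero. Let $g$ be a standard Gaussian vector in
  $\dR^d$, independent of the $X_j$. Then
  \[
    \e^{-1/2}\,\dP(\|Y\|\leq r)\leq\dE\,\e^{-\|Y\|^2/(2r^2)}
    =\dE\,\e^{\mathrm i\,g\cdot Y/r}
    \leq\dE\prod_{j=1}^n|\varphi(g\cdot u_j/r)|.
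  \]
  The exponents $q_j:=\si/\|u_j\|^2$ satisfy $q_j\geq2$ and $\sum_j1/q_j=1$.
  The Gaussian variable $g\cdot u_j/r$ has density at most $r/\|u_j\|$, so by
  \eqref{eq:phi},
  \[
    \dE|\varphi(g\cdot u_j/r)|^{q_j}\leq\frac{Cr}{\|u_j\|}\,q_j^{-1/\al}
    =Cr\si^{-1/\al}\|u_j\|^{2/\al-1}\leq Cr\si^{-1/\al}.
  \]
  H\"older's inequality with the exponents $q_j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:dist}]
  Write $X=(X_1,\dots,X_n)$ for the weights in row $i$, and $\rho>0$ for their
  sum. As in \cite{BCCm,BCCP}, we clear the denominator:
  \[
    \dist(R_i,V)=D/\rho,\qquad D:=\dist(X-z\rho e_i,V).
  \]
  By the Cauchy--Schwarz inequality, and since $2\te=\al/2$,
  \begin{equation}\label{eq:cs}
    \dE\big[\dist(R_i,V)^{-\te}\big]^2\leq\dE\rho^{\al/2}\;\dE D^{-\al/2}.
  \end{equation}
  For all $u>0$, the bound following \eqref{eq:laplace} gives
  \[
    \dP(\rho\geq u)\leq2\,\dE\big[1-\e^{-\rho/u}\big]
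    \leq2n\big(1-L(1/u)\big)\leq Cnu^{-\al}.
  \]
  Integrating, $\dE\rho^{\al/2}\leq C\sqrt n$. For the second factor in
  \eqref{eq:cs} we use that, if $\dP(D\leq r)\leq br$ for all $r>0$, then
  $\dE D^{-\al/2}\leq2b^{\al/2}$.

  Suppose first that $m\geq3$. Let $P$ be the orthogonal projection onto
  $V^\perp\cap e_i^\perp$, whose dimension is at least $m-1\geq2$. Since $P$
  vanishes on $V$ and on $e_i$, we have $D\geq\|PX\|$. Lemma \ref{le:ball}
  applies to the vectors $u_j=Pe_j\in\dC^n\simeq\dR^{2n}$, with
  $\si=\tr P\geq m/2$. Hence $\dP(D\leq r)\leq Crm^{-1/\al}$, and
  \eqref{eq:cs} is at most $C\sqrt{n/m}$.

  Suppose now that $m\leq2$, and take a unit vector $v\in V^\perp$. Then
  \[
    D\geq\Big|\sum_{j=1}^nw_jX_j\Big|,\qquad w_j:=\bar v_j-z\bar v_i.
  \]
  As $z\neq1$, we can invert this relation: $\bar v_j=w_j+zw_i/(1-z)$. So
  $|w_j|\geq\kappa/\sqrt n$ for some $j$. Given the other weights, the event
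  $D\leq r$ confines $X_j$ to an interval of length at most $2r/|w_j|$. By
  (H2), $\dP(D\leq r)\leq Cr\sqrt n$, and \eqref{eq:cs} is at most
  $Cn^{1/2+\al/4}$.

  In both cases \eqref{eq:cs} is at most $(Cn/m)^2$, as required.
\end{proof}

\end{document}
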